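# A short proof of second-order resolvent homogenization for Schrödinger operators with highly oscillating potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cancès, Garrigue and Gontier obtained first- and second-order approximations of the resolvent of $-\Delta+\varepsilon^{-1}v(x,x/\varepsilon)+W(x)$. We give a short proof of their theorem. After conjugation by the first corrector, the problem is to invert $1+T$, where $T$ need not be small but $T^2=O(\varepsilon)$. A geometric series then replaces all the spectral theory in the original proof, and one short computation gives both second-order estimates. We also correct the regularity hypothesis. The rate $\varepsilon^2$ is stated for $v$ of class $C^2$ in $x$, but the original proof uses $C^3$. We prove it for $C^{2,1}$ and show that it fails for $C^{2,\alpha}$ whenever $\alpha<1$.

## 1. Statement and background

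### Setting

Let $\mathbb L\subset\mathbb R^d$ be a lattice with unit cell $\Omega$. Let $X=\mathbb R^d/\mathbb L$ and $1/\varepsilon\in\mathbb N$. We write $\|\cdot\|_s$ for the norm of $H^s=H^s(X)$, and $\|\cdot\|_{s\to t}$ for the operator norm from $H^s$ to $H^t$.

Functions $g(x,y)$ are always continuous and $\mathbb L$-periodic in each variable. We write $g\in C^r_x$ if the $x$-derivatives of $g$ up to order $r$ are jointly continuous. Put
$$
g_\varepsilon(x)=g(x,x/\varepsilon),\qquad
\langle g\rangle(x)=\frac1{|\Omega|}\int_\Omega g(x,y)\,dy,\qquad
\omega_g(\varepsilon)=\sup_{y,\ |x-x'|\le\varepsilon}|g(x,y)-g(x',y)|.
$$
If $\langle g\rangle=0$, then $\Delta_y^{-1}g$ denotes the periodic solution of $\Delta_yG=g$ with $\langle G\rangle=0$.

We make the same assumption as [CGG]:
$$
v,\ W\ \text{are real},\qquad v\in C^2_x,\qquad \langle v\rangle=0,\qquad W\in W^{1,\infty}(X).\tag{H}
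$$
The cell functions and effective potentials are
$$
\chi=\Delta_y^{-1}v,\qquad V=\langle v\chi\rangle,\qquad
V_1=2\big\langle\nabla_x\chi\cdot\nabla_y\chi-\chi|\nabla_y\chi|^2\big\rangle,
$$
$$
q=v\chi-V-2\nabla_x\cdot\nabla_y\chi,\qquad b=-2\nabla_y\chi,\qquad
\chi_2=\Delta_y^{-1}q,\qquad A=\Delta_y^{-1}b.
$$
For $k\in\mathbb R^d$ let $D=\nabla+ik$ and $D^2=D\cdot D$. The operators
$$
\mathcal H^\varepsilon_k=-D^2+\varepsilon^{-1}v_\varepsilon+W,\qquad \mathcal H^0_k=-D^2+V+W
$$
are self-adjoint on $L^2(X)$ with domain $H^2$. For $z\in\mathbb C$ set $L^\varepsilon=\mathcal H^\varepsilon_k-z$ and $L=\mathcal H^0_k-z$. When the inverses exist, write
$$
R^\varepsilon=(L^\varepsilon)^{-1},\qquad R=L^{-1},\qquad R_1=(L+\varepsilon V_1)^{-1}.
$$
The three correctors of [CGG] are
$$
m=1+\varepsilon\chi_\varepsilon,\qquad
M=m+\varepsilon^2\big((\chi_2)_\varepsilon+A_\varepsilon\cdot D\big),\qquad
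\widetilde M=M-\varepsilon\,mRV_1 .
$$

### The theorem

**Theorem 1.** *Assume (H), let $\omega=\omega_{\nabla_x^2v}$, and fix $K\ge1$. There are $C,\varepsilon_0>0$, depending only on $\mathbb L,v,W,K$, with the following property. If*
$$
\varepsilon\le\varepsilon_0,\qquad |k|\le K,\qquad |z|\le K,\qquad \operatorname{dist}\big(z,\sigma(\mathcal H^0_k)\big)\ge 1/K,
$$
*then $z\notin\sigma(\mathcal H^\varepsilon_k)\cup\sigma(\mathcal H^0_k+\varepsilon V_1)$ and*
$$\|R^\varepsilon-R\|_{0\to0}\le C\varepsilon,\tag{a}$$
$$\|R^\varepsilon-mR\|_{0\to1}\le C\varepsilon,\tag{b}$$
$$\|R^\varepsilon-MR_1\|_{1\to1}\le C\varepsilon\,(\varepsilon+\omega(\varepsilon)),\tag{c}$$
$$\|R^\varepsilon-\widetilde MR\|_{1\to1}\le C\varepsilon\,(\varepsilon+\omega(\varepsilon)).\tag{d}$$
*In particular, (c) and (d) hold with right-hand side $C\varepsilon^2$ if $\nabla_x^2v$ is Lipschitz in $x$, uniformly in $y$.*

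*More precisely, let $\mathcal E$ be either of the operators in (c) and (d), and let $\theta=\Delta_x\chi+\nabla_x\cdot\nabla_y\chi_2$. Then, under (H) alone,*
$$\|\mathcal E-\varepsilon\,mR\,\theta_\varepsilon R\|_{1\to1}\le C\varepsilon^2.\tag{e}$$

### Previous results

First-order homogenization of these operators goes back to Bensoussan, Lions and Papanicolaou [BLP]. Zhang [Z] proved rates in bounded domains. First-order operator estimates on $\mathbb R^d$, for general elliptic operators with lower-order terms, are due to Borisov [Bo] and Suslina [S]. Recent extensions treat non-periodic potentials [GL] and elliptic systems of any order [Ba].

The best second-order result I know, with the only proof I know, is Theorem 2.3 of Cancès, Garrigue and Gontier [CGG]. It is the theorem from which they derive their other results. They take $k$ and $z$ in compact sets, with $z$ at positive distance from the spectra, so that a constant $K$ as above exists. They assert (a)–(d) under (H), with $C\varepsilon^2$ on the right of (c) and (d).

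**That statement needs a correction.** The proof in [CGG] uses a third $x$-derivative of $v$. Its remainder contains $\Delta_x\chi_2$, and its Lemma 5.2, which requires a $C^1_x$ coefficient, is applied to $\Delta_x\chi$. Under (H) alone the rate $\varepsilon^2$ is false, as we show in Section 4.

Theorem 1 gives the first-order claims exactly as stated in [CGG]. It gives the second-order claims under a weaker hypothesis than their proof needs. Under (H) alone, (e) identifies the one term missing from their approximations.

### What is new

The main contribution is the simpler proof.

1. **Stability by a geometric series.** The central difficulty is to show that $R^\varepsilon$ exists and is bounded from $H^{-1}$ to $H^1$, uniformly in $\varepsilon$. In [CGG, Lemmas 5.1 and 5.4] this takes uniform quadratic-form bounds, estimates on operator square roots, resolvent convergence at an auxiliary real point, convergence of spectra by min–max, and a resolvent identity to return to $z$. We use none of these. We observe that one explicit operator satisfies $\|T^2\|\le C\varepsilon$.

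2. **One computation at second order.** A single formula, (9) below, treats both $\chi_2$ and $A$. It replaces the term-by-term second-order expansions of [CGG, §5.2 and Lemma 5.3]. No expansion is needed for $\widetilde M$.

The sharp dependence on the regularity of $v$ also appears to be new. The proof applies without change to irrational $\varepsilon$ on $\mathbb R^d$, a case left open in [CGG]; see Section 5.

The correctors, and the idea of measuring residuals in $H^{-1}$, are taken from [CGG]. Removing a singular potential by conjugation is the classical ground-state transform; see [DR] for oscillating potentials and [HL] for white noise. Drouot [D, §2.2] gains a derivative from the resolvent and trades it for a power of $\varepsilon$, for potentials of bounded amplitude. The proof of Lemma 2 uses the shift averaging of Zhikov and Pastukhova [ZP].

## 2. Preliminaries

From now on, $C$ depends only on $\mathbb L,v,W,K$, and $\varepsilon$ is sufficiently small.

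### The cell functions

The operator $\Delta_y^{-1}$ is convolution in $y$ with the periodic Green function, which is integrable together with its gradient. Hence $\Delta_y^{-1}$ and $\nabla_y\Delta_y^{-1}$ are bounded in the supremum norm and commute with derivatives and differences in $x$. It follows that
$$
\chi,\ \nabla_y\chi,\ A,\ \nabla_yA,\ V\in C^2_x,\qquad q,\ \chi_2,\ \nabla_y\chi_2,\ V_1\in C^1_x .
$$
The functions $q$ and $b$ have zero mean. Integration by parts in $y$ gives
$$
\begin{aligned}
\langle v\chi_2\rangle&=\langle\chi q\rangle=\langle\chi^2\Delta_y\chi\rangle-2\langle\chi\,\nabla_y\cdot\nabla_x\chi\rangle=V_1,\\
\langle vA\rangle&=\langle\chi b\rangle=-\langle\nabla_y(\chi^2)\rangle=0 .
\end{aligned}\tag{1}
$$
For $G\in\{\chi,\chi_2,A_1,\dots,A_d\}$ we use the chain rule in the form
$$
\nabla(G_\varepsilon)=(\nabla_xG+\varepsilon^{-1}\nabla_yG)_\varepsilon,\qquad
\operatorname{div}\big((\nabla_yG)_\varepsilon\big)=(\nabla_x\cdot\nabla_yG+\varepsilon^{-1}\Delta_yG)_\varepsilon .
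$$
The second identity holds in distributions. To see this, mollify $G$ in $y$; the mollifications of $\nabla_yG$, $\nabla_x\cdot\nabla_yG$ and $\Delta_yG$ converge uniformly.

### The homogenized resolvents

If $\varepsilon\|V_1\|_\infty\le1/(2K)$, both $R$ and $R_1$ exist and have norm at most $2K$ on $L^2$. They satisfy the usual elliptic bounds
$$
\|R\|_{s\to s+2}+\|R_1\|_{s\to s+2}\le C,\qquad s=-1,0,1.\tag{2}
$$
Indeed, the Fourier multiplier $S=(1-D^2)^{-1}$ gains two derivatives, and $U=1+z-V-W$ is Lipschitz. The identity $R=S+SUS+SURUS$ gives the cases $s=-1,0$, and then $R=S+SUR$ gives $s=1$. For $R_1$, replace $U$ by $U-\varepsilon V_1$. In particular, $L:H^1\to H^{-1}$ is an isomorphism with inverse $R$.

### Averaging

**Lemma 2.** *For every $g$ and every $h\in H^1$,*
$$
\|(g_\varepsilon-\langle g\rangle)h\|_{-1}\le C\big(\varepsilon\|g\|_\infty+\omega_g(\varepsilon)\big)\|h\|_1 .
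$$
*For fixed $g\in C^1_x$, the right-hand side is $O(\varepsilon)\|h\|_1$.*

*Proof.* We may assume $\langle g\rangle=0$. Let $\varphi\in H^1$ and $F=h\bar\varphi$, so that $\|F\|_{W^{1,1}}\le C\|h\|_1\|\varphi\|_1$. Translate $x$ by $\varepsilon t$ and average over $t\in\Omega$. Since $\int_\Omega g(x,x/\varepsilon+t)\,dt=0$,
$$
\int_Xg_\varepsilon F=\frac1{|\Omega|}\int_\Omega\int_X\Big[g\big(x+\varepsilon t,\tfrac x\varepsilon+t\big)F(x+\varepsilon t)-g\big(x,\tfrac x\varepsilon+t\big)F(x)\Big]\,dx\,dt .
$$
The two values of $g$ differ by at most $C\omega_g(\varepsilon)$, and $\|F(\cdot+\varepsilon t)-F\|_{L^1}\le C\varepsilon\|\nabla F\|_{L^1}$. The claim follows by duality. ∎

## 3. Proof of Theorem 1

### Step 1. Conjugation

We have
$$
\nabla m=(\nabla_y\chi+\varepsilon\nabla_x\chi)_\varepsilon,\qquad
\Delta m=(\varepsilon^{-1}v+2\nabla_x\cdot\nabla_y\chi+\varepsilon\Delta_x\chi)_\varepsilon .
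$$
For small $\varepsilon$, both $m$ and $1/m$ are uniformly bounded in $W^{1,\infty}$. They are therefore uniformly bounded multipliers of $L^2$, of $H^1$ and, by duality, of $H^{-1}$.

In the product rule $D^2(mu)=mD^2u+2\nabla m\cdot Du+(\Delta m)u$, the leading part of $\Delta m$ cancels the large potential. We obtain the exact identity
$$
L^\varepsilon m=mL+B,\qquad
B=q_\varepsilon+b_\varepsilon\cdot D-\varepsilon\big[(\Delta_x\chi+V\chi)_\varepsilon+2(\nabla_x\chi)_\varepsilon\cdot D\big].\tag{3}
$$
It holds on smooth functions, and by density as an identity of operators $H^1\to H^{-1}$.

The operator $B$ has order one and bounded coefficients. Since $q$ and $b$ are in $C^1_x$ and have zero mean, Lemma 2 applies to them. Hence
$$
\|B\|_{1\to0}\le C,\qquad \|B\|_{2\to-1}\le C\varepsilon.\tag{4}
$$

### Step 2. A geometric series

Put $T=Rm^{-1}B$, so that (3) reads $L^\varepsilon m=mL(1+T)$. By (2) and (4),
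$$
\|T\|_{1\to2}\le C,\qquad \|T\|_{2\to1}\le C\varepsilon,\qquad\text{and so}\qquad \|T^2\|_{1\to1}\le C\varepsilon .
$$
For small $\varepsilon$, the operator $1+T$ therefore has the uniformly bounded inverse $(1-T)\sum_{j\ge0}T^{2j}$ on $H^1$. Thus $L^\varepsilon:H^1\to H^{-1}$ is invertible, with
$$
R^\varepsilon=m(1+T)^{-1}Rm^{-1},\qquad \|R^\varepsilon\|_{-1\to1}\le C.\tag{5}
$$
If $f\in L^2$, the equation gives $D^2R^\varepsilon f\in L^2$, so $R^\varepsilon f\in H^2$. Hence $z\notin\sigma(\mathcal H^\varepsilon_k)$.

Multiplying (3) by $R^\varepsilon$ on the left and by $R$ on the right gives
$$
mR-R^\varepsilon=R^\varepsilon(\varepsilon\chi_\varepsilon+BR).
$$
By (2), (4) and (5), this proves (b). Since $\|m-1\|_\infty\le C\varepsilon$, (a) follows.

### Step 3. The second-order residual

Fix $u\in H^3$, and write $F\equiv F'$ if $\|F-F'\|_{-1}\le C\varepsilon^2\|u\|_3$. Lemma 2 gives the rule
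$$
\varepsilon g_\varepsilon h\equiv\varepsilon\langle g\rangle h\qquad\text{if } g\in C^1_x\text{ and }\|h\|_1\le C\|u\|_3.\tag{6}
$$
The functions $\chi$, $V\chi$ and $\nabla_x\chi$ are in $C^1_x$ and have zero mean. Also $\|Lu\|_1\le C\|u\|_3$, because $V+W$ is Lipschitz. So (3) and (6) give
$$
L^\varepsilon(mu)\equiv Lu+q_\varepsilon u+b_\varepsilon\cdot Du-\varepsilon(\Delta_x\chi)_\varepsilon u.\tag{7}
$$

The difference $Mu-mu$ is the sum of the functions $w=\varepsilon^2G_\varepsilon h$, where $(G,h)$ runs over $(\chi_2,u)$ and $(A_j,D_ju)$ for $1\le j\le d$. In each case $\|h\|_2\le C\|u\|_3$, and
$$
Dw=\varepsilon(\nabla_yG)_\varepsilon h+\varepsilon^2\big[(\nabla_xG)_\varepsilon h+G_\varepsilon Dh\big].\tag{8}
$$
The bracket has $L^2$ norm at most $C\|u\|_3$. Its contribution to $D^2w$ is therefore $\equiv0$, and there is no need to differentiate it. Thus
$$
D^2w\equiv(\Delta_yG)_\varepsilon h+\varepsilon(\nabla_x\cdot\nabla_yG)_\varepsilon h+\varepsilon(\nabla_yG)_\varepsilon\cdot Dh .
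$$
By (6), the last term is $\equiv0$, and $\varepsilon^{-1}v_\varepsilon w\equiv\varepsilon\langle vG\rangle h$. Clearly $(W-z)w\equiv0$. Hence
$$
L^\varepsilon(\varepsilon^2G_\varepsilon h)\equiv-(\Delta_yG)_\varepsilon h+\varepsilon\langle vG\rangle h-\varepsilon(\nabla_x\cdot\nabla_yG)_\varepsilon h.\tag{9}
$$

Now sum (9) over the pairs $(G,h)$ and add (7).

- The first terms of (9) cancel $q_\varepsilon u+b_\varepsilon\cdot Du$.
- The second terms add up to $\varepsilon V_1u$, by (1).
- For $G=A_j$ the third term is $\equiv0$ by (6), since $\nabla_x\cdot\nabla_yA_j$ is in $C^1_x$ and has zero mean.

What remains is
$$
L^\varepsilon Mu\equiv(L+\varepsilon V_1)u-\varepsilon\theta_\varepsilon u.\tag{10}
$$

### Step 4. Conclusion

By (8), $Mu\in H^1$. Apply $R^\varepsilon$ to (10) and use (5). By (b), we may replace $\varepsilon R^\varepsilon\theta_\varepsilon u$ by $\varepsilon mR\theta_\varepsilon u$. This gives
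$$
\big\|R^\varepsilon(L+\varepsilon V_1)u-Mu-\varepsilon\,mR\,\theta_\varepsilon u\big\|_1\le C\varepsilon^2\|u\|_3.\tag{11}
$$
Let $f\in H^1$. We make two choices of $u$. Both satisfy $\|u\|_3\le C\|f\|_1$, by (2).

- Take $u=R_1f$. The first term of (11) is $R^\varepsilon f$. In the last term we may replace $R_1$ by $R$, since $R-R_1=\varepsilon RV_1R_1$. This proves (e) for $\mathcal E=R^\varepsilon-MR_1$.
- Take $u=Rf$. The first term is $R^\varepsilon f+\varepsilon R^\varepsilon V_1Rf$. By (b), we may replace its second summand by $\varepsilon mRV_1Rf$. This proves (e) for $\mathcal E=R^\varepsilon-\widetilde MR$.

Finally, $\langle\theta\rangle=0$. By the definitions of $\chi$ and $\chi_2$, the function $\theta$ is a $C^1_x$ function plus a finite sum of $y$-convolutions of entries of $\nabla_x^2v$ with integrable kernels. So $\omega_\theta(\varepsilon)\le C(\varepsilon+\omega(\varepsilon))$, and (2) and Lemma 2 give
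$$
\|mR\,\theta_\varepsilon R\|_{1\to1}\le C\|\theta_\varepsilon\|_{1\to-1}\le C(\varepsilon+\omega(\varepsilon)).
$$
Together with (e), this proves (c) and (d). ∎

## 4. The term $\omega(\varepsilon)$ cannot be removed

The example below does not rely on Sections 2 and 3. In it, the slow variable resonates with the fast one, so that $\varepsilon^{-1}v_\varepsilon$ has a mean much larger than $\varepsilon^2$.

**Proposition 3.** *Let $0<\alpha<1$, $d=1$, $\mathbb L=2\pi\mathbb Z$, $k=0$ and $z=-1$. Put*
$$
a(x)=\sum_{j\ge2}2^{-(2+\alpha)j}\cos(2^jx),\qquad v(x,y)=-a(x)\cos y,\qquad W=\tfrac12a^2 .
$$
*Then (H) holds, $\omega(\varepsilon)\le C\varepsilon^\alpha$, and $z\notin\sigma(\mathcal H^0_0)$. There is $c>0$ such that the left-hand sides of (c) and (d) are at least $c\,\varepsilon^{1+\alpha}$ for all sufficiently small $\varepsilon=2^{-j}$.*

*Proof.* The series converges in $C^2$, and
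$$
|a''(x+t)-a''(x)|\le\sum_j2^{-\alpha j}\min(2,2^j|t|)\le C|t|^\alpha .
$$
Here $\chi=a\cos y$, $V=-a^2/2$ and $V_1=0$. So $\mathcal H^0_0=-d^2/dx^2$, $R_1=R$ and $\widetilde M=M$.

Write $n=1/\varepsilon$ and $\mu(\phi)=\frac1{2\pi}\int_0^{2\pi}\phi$. For periodic $\phi\in C^r$ and an integer $\ell\ne0$, integration by parts gives
$$
\mu(\phi\,e^{i\ell nx})=O(\varepsilon^r).\tag{12}
$$
We test the operators on the constant function $\mathbf 1$. Since $R\mathbf 1=\mathbf 1$, both approximations of $R^\varepsilon\mathbf 1$ equal $M\mathbf 1=m+\varepsilon^2(\chi_2)_\varepsilon$, where $m=1+\varepsilon a\cos nx$. By (12), both $\mu(m)$ and $\mu(M\mathbf 1)$ are $1+O(\varepsilon^2)$.

For real $\phi\in H^1$, consider the quadratic form of $L^\varepsilon$,
$$
Q(\phi)=\mu\big(\phi'^2+(\varepsilon^{-1}v_\varepsilon+W+1)\phi^2\big).
$$
We have $\varepsilon^{-1}v_\varepsilon=-(a\sin nx)'+a'\sin nx$. Integrating by parts,
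$$
|\mu(\varepsilon^{-1}v_\varepsilon\phi^2)|\le(\|a\|_\infty+\|a'\|_\infty)\,\mu(\phi'^2+\phi^2)\le\tfrac7{12}\,\mu(\phi'^2+\phi^2).
$$
As $W\ge0$, the form $Q$ is coercive. So $u=R^\varepsilon\mathbf 1$ exists and is real, and
$$
0\le Q(u-m)=\mu(u)-2\mu(m)+Q(m).\tag{13}
$$
Using $m'=-a\sin nx+\varepsilon a'\cos nx$ and (12), we find
$$
\begin{aligned}
\mu(m'^2)&=\tfrac12\mu(a^2)+O(\varepsilon^2),\\
\mu(\varepsilon^{-1}v_\varepsilon m^2)&=-n\,\mu(a\cos nx)-\mu(a^2)+O(\varepsilon^2),\\
\mu\big((W+1)m^2\big)&=1+\tfrac12\mu(a^2)+O(\varepsilon^2).
\end{aligned}
$$
For $n=2^j$ with $j\ge2$, we have $n\,\mu(a\cos nx)=\frac12\varepsilon^{1+\alpha}$. Hence $Q(m)=1-\frac12\varepsilon^{1+\alpha}+O(\varepsilon^2)$, and (13) yields
$$
\mu(R^\varepsilon\mathbf 1-M\mathbf 1)\ge\tfrac12\varepsilon^{1+\alpha}-C\varepsilon^2 .
$$
Since $\mu$ is a bounded functional on $H^1$, the claim follows. ∎

## 5. Two consequences

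**Supercells and incommensurate scales.** Sections 2 and 3 never use the compactness of $X$. They use only the translation invariance of Lebesgue measure and the bounds on the Fourier multiplier $S$. Theorem 1 therefore holds, with the same proof and constants, on $X=\mathbb R^d/\Gamma$ for any real $\varepsilon\in(0,\varepsilon_0]$ and any subgroup $\Gamma\subset\mathbb L\cap\varepsilon\mathbb L$. Spectra are then taken in $L^2(X)$.

If $\varepsilon$ is rational with numerator $p$, take $\Gamma=p\mathbb L$. For given $K$, the constants in the resolvent estimates do not depend on $p$; compare [CGG, Remark 2.2]. Taking $\Gamma=\{0\}$ gives the theorem on $L^2(\mathbb R^d)$ for every small $\varepsilon$, rational or not.

**Eigenmodes.** These follow by contour integration, as in [CGG]. For example, suppose that $\nabla_x^2v$ is Lipschitz in $x$, and take a small circle around a simple eigenvalue of $\mathcal H^0_k$. By (a), the corresponding spectral projector $P^\varepsilon$ of $\mathcal H^\varepsilon_k$ has rank one for small $\varepsilon$. Let $E^\varepsilon$ be the enclosed eigenvalue of $\mathcal H^\varepsilon_k$, and let $\psi$ be a normalized eigenvector of $\mathcal H^0_k+\varepsilon V_1$ for its eigenvalue inside the circle.

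By (2), $\|\psi\|_1\le C$. Integrating (c) over the circle shows that $r=M\psi-P^\varepsilon\psi$ satisfies $\|r\|_1\le C\varepsilon^2$. So $M\psi$ is within $O(\varepsilon^2)$ of an exact eigenvector in $H^1$. Lemma 2 gives $\|\mathcal H^\varepsilon_k\|_{1\to-1}\le C$, and therefore
$$
\big(M\psi,(\mathcal H^\varepsilon_k-E^\varepsilon)M\psi\big)=\big(r,(\mathcal H^\varepsilon_k-E^\varepsilon)r\big)=O(\varepsilon^4).
$$
Since $\|M\psi\|_0=1+O(\varepsilon)$, the Rayleigh quotient of $M\psi$ equals $E^\varepsilon+O(\varepsilon^4)$.
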